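\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary to Theorem 1}
\newcommand{\Ai}{\operatorname{Ai}}

\title[Non-intersecting arithmetic progressions]{Non-intersecting Arithmetic Progressions, to Within a Power of the Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(x)$ be the largest number of pairwise disjoint arithmetic progressions with distinct moduli not exceeding $x$. We prove that
\[
f(x)=x\,e^{-S(x)}(\log x)^{O(1)},
\]
where $S(x)$ is an explicit function involving the first zero of the Airy function. In particular,
\[
f(x)=x\exp\Bigl(-\sqrt{\log x\,(\log\log x-\log\log\log x+\log 4-3+o(1))}\Bigr).
\]
Both estimates also hold when the moduli are required to be square-free.
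\end{abstract}

\maketitle

\section{Introduction}

Call a finite set $Q$ of positive integers \emph{admissible} if one can choose residue classes $a_q \pmod q$, $q\in Q$, no two of which meet. Let $f(x)$ be the largest size of an admissible subset of $[1,x]$, and let $f^*(x)$ be the same quantity for sets of square-free integers. Let $g(x)$ be the supremum of $\sum_{q\in Q}1/q$ over admissible sets whose elements all exceed $x$. Estimating $f$ and $g$ are Problems 202 and 1190 in [1]. Put
\[
L(c,x)=\exp\bigl(c\sqrt{\log x\log\log x}\bigr).
\]

Erd\H{o}s and Szemer\'edi [7] confirmed the conjecture of Erd\H{o}s and Stein that $f(x)=o(x)$. Croot [5] obtained
\[
\frac{x}{L(\sqrt2+o(1),x)}<f(x)<\frac{x}{L(1/6-o(1),x)},
\]
with $1/2$ in place of $1/6$ for $f^*(x)$. Chen [4] extended the constant $1/2$ to $f(x)$. De la Bret\`eche, Ford and Vandehey [2] improved the two constants to $1$ and $\sqrt3/2$, and conjectured that
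\begin{equation}\label{ho}
f(x)=\frac{x}{L(1+o(1),x)}.
\end{equation}
This was proved in a 2026 preprint of Ho [10] (we follow the account in [8]), and it is the sharpest earlier result known to us.

The estimate \eqref{ho} leaves a factor $L(o(1),x)$ undetermined. We reduce this factor to a power of $\log x$. Let $-\rho=-2.33810\ldots$ be the largest zero of the Airy function $\Ai$. For large $x$, define $\lambda=\lambda(x)$ by
\[
(2\lambda-1)e^{2\lambda}=4\log x,
\]
and put
\begin{equation}\label{S}
S(x)=(\lambda-1)e^{\lambda}+2^{-1/3}\rho\,e^{-\lambda}\int_1^{\lambda}\Bigl(v-1+\frac1v\Bigr)^{2/3}e^{4v/3}\,dv .
\end{equation}

\begin{theorem}
There is an absolute constant $C>0$ such that, for all large $x$,
\[
\frac{x\,e^{-S(x)}}{(\log x)^{C}}\le f^*(x)\le f(x)\le x\,e^{-S(x)}(\log x)^{C}.
\]
\end{theorem}

\begin{corollary}
As $x\to\infty$,
\begin{align}
\log\frac{x}{f(x)}&=\sqrt{\log x\,(\log\log x-\log\log\log x+\log4-3+o(1))},\label{c1}\\
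\log\frac{x}{f(x)}&=(\lambda-1)e^\lambda+\Bigl(\frac{3\rho}{2^{8/3}}+o(1)\Bigr)(\log x)^{1/6}(\log\log x)^{1/2},\label{c2}\\
g(x)&=e^{-S(x)}(\log x)^{O(1)}.\label{c3}
\end{align}
\end{corollary}

We do not determine the correct power of $\log x$, so the exact order of magnitude of $f(x)$ remains open.

We first deduce the Corollary. The second term of \eqref{S} is asymptotic to $\frac34 2^{-1/3}\rho\lambda^{2/3}e^{\lambda/3}$. Since $\lambda\sim\frac12\log\log x$ and $e^{2\lambda}\sim4\log x/\log\log x$, this gives \eqref{c2}. With $\Omega=2\lambda-1$ we have
\begin{gather*}
(\lambda-1)^2e^{2\lambda}=(\Omega-2+1/\Omega)\log x,\\
\Omega=\log\log x-\log\log\log x+\log 4-1+o(1),
\end{gather*}
so \eqref{c1} follows from \eqref{c2}.

Next, differentiation gives
\begin{equation}\label{dS}
\frac{dS}{d\log x}\sim e^{-\lambda}\sim\frac12\sqrt{\frac{\log\log x}{\log x}}.
\end{equation}
Hence $S(x')-S(x)\ge\sqrt{\log x'}-\sqrt{\log x}$ for $x'\ge x$, and Theorem 1 yields
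\[
g(x)\le\sum_{j\ge1}\frac{f(2^jx)}{2^{j-1}x}\ll e^{-S(x)}(\log x)^{C+1}.
\]
For the opposite bound take $x'=x(\log x)^{2C+1}$. Then $S(x')=S(x)+o(1)$, so $f(x')\ge2f(x)$ by Theorem 1. Therefore $g(x)\ge f(x')/(2x')$, and \eqref{c3} follows.

The proof of Theorem 1 does not use \eqref{ho}. Its plan is as follows. Cut each modulus into a $y$-smooth part $d$ and a remaining part. Lemma 2 says, roughly, that the smooth parts which can be continued have total mass $\sum1/d$ at most about $1/y$. Lemma 3 shows that this is essentially the only restriction. So we introduce the primes one at a time, keep only the permitted mass, and track how large the surviving $d$ can be. This is a moving front with a cutoff, of the kind studied by Brunet and Derrida [3]. We control it with comparison functions made from an Airy function times a quadratic, a device we take from Elvey Price, Fang and Wallner [6].

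\section{Proof of Theorem 1}

We need three combinatorial lemmas. The first also follows from a theorem of Rogers [9, pp.~242--244], according to which a union of residue classes with given moduli is smallest when all the residues are $0$. We give a direct proof.

\begin{lemma}
Let $D$ be a finite set of positive integers whose prime factors lie in a finite set $\mathcal P$. For any integers $c_d$, the union of the classes $c_d\pmod d$, $d\in D$, has density at least
\[
\prod_{p\in\mathcal P}\Bigl(1-\frac1p\Bigr)\sum_{d\in D}\frac1d .
\]
\end{lemma}

\begin{proof}[Proof of Lemma 1]
We induct on $|\mathcal P|$, the case $\mathcal P=\emptyset$ being trivial. Fix $p\in\mathcal P$. For $j\ge0$, let $U_j$ be the union of the classes $c_{p^jd}\pmod d$ over all $d$ with $p\nmid d$ and $p^jd\in D$.

Choose $n$ uniformly modulo the least common multiple of $D$, and condition on its residue modulo the part prime to $p$. This determines the set $J=\{j:n\in U_j\}$. If $J\neq\emptyset$, the conditional probability that $n$ lies in the original union is at least
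\[
p^{-\min J}\ge\Bigl(1-\frac1p\Bigr)\sum_{j\in J}p^{-j}.
\]
So the density of that union is at least $(1-1/p)\sum_jp^{-j}\operatorname{dens}(U_j)$. Now apply the induction hypothesis to each $U_j$.
\end{proof}

\begin{lemma}
Let $Q\subseteq[1,x]$ be admissible and let $y\ge2$. Write each $q\in Q$ as $dm$, where the prime factors of $d$ are at most $y$ and those of $m$ exceed $y$. Suppose that every $m$ so obtained exceeds $1$ and belongs to a set $\mathcal M$. Then
\[
\sum_{q\in Q}\frac1q\ll(\log x)(\log y)\,\sup_{p>y}\sum_{\substack{m\in\mathcal M\\ p\mid m}}\frac1m .
\]
\end{lemma}

\begin{proof}[Proof of Lemma 2]
Choose $n$ uniformly modulo the least common multiple of all the $d$'s. Call $m$ \emph{visible} if $n\equiv a_q\pmod d$ for some $q=dm\in Q$. For fixed $m$ these $d$'s are distinct, because the moduli are. By Lemma 1 and Mertens' theorem,
\begin{equation}\label{vis}
\sum_{q\in Q}\frac1q\ll(\log y)\sum_m\frac{\mathbb P(m\text{ is visible})}{m}=(\log y)\,\mathbb E\sum_{m\text{ visible}}\frac1m .
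\end{equation}

Suppose that coprime numbers $m,m'$ are visible through $q=dm$ and $q'=d'm'$. Then $q\ne q'$, since $m,m'>1$. By the Chinese Remainder Theorem, some integer is congruent to $n$ modulo $[d,d']$, to $a_q$ modulo $m$, and to $a_{q'}$ modulo $m'$. It lies in both progressions, which is impossible.

Thus, if some $m_0$ is visible, every visible $m$ is divisible by one of the $O(\log x)$ prime factors of $m_0$. Inserting this in \eqref{vis} proves the lemma.
\end{proof}

Let $\chi(Q)$ be the least number of admissible sets into which a finite set $Q$ can be partitioned, with $\chi(\emptyset)=0$. The next lemma is a flexible form of the idea behind the constructions in [7], [5] and [2], where the residue modulo one prime records the next prime factor.

\begin{lemma}
If the prime $p$ divides no element of $Q''$, then
\[
\chi(Q'\cup pQ'')\le\chi(Q')+\chi(Q'')/p+1.
\]
\end{lemma}

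\begin{proof}[Proof of Lemma 3]
Let $Q_1,\dots,Q_r$ be disjoint admissible subsets of $Q''$, with $r\le p$. For $q\in Q_j$, replace $a_q\pmod q$ by its intersection with $j\pmod p$. This shows that $p(Q_1\cup\dots\cup Q_r)$ is admissible. Hence $\chi(pQ'')\le\lceil\chi(Q'')/p\rceil$.
\end{proof}

Let $p_i$ be the $i$th prime, and put $\tau_i=\exp(\sum_{j\le i}1/p_j-M)$, where $M$ is the constant in the formula $\sum_{p\le y}1/p=\log\log y+M+o(1)$. The prime number theorem, with its classical error term, gives the first of the relations
\begin{equation}\label{tau}
\tau_i=\log p_i+O(\tau_i^{-10}),\qquad \int_{\tau_{i-1}}^{\tau_i}\frac{dt}t=\frac1{p_i},\qquad \tau_i-\tau_{i-1}\ll\frac{\tau_i}{p_i}.
\end{equation}
The other two follow from the definition.

\begin{proposition}
For each choice of the sign $\pm$ there are an index $i_0$, a smooth function $b(t)\ge0$ on $t\geq\tau_{i_0}$, and, for $i\ge i_0$, continuous functions $G_i(\xi)$ and numbers $\beta_i\in[1,\log\tau_i]$ with the four properties below. We write
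\[
b_i=b(\tau_i),\qquad z=(\xi-b_i)/\tau_i,\qquad E_i(\xi)=\exp(-\tau_i-\beta_iz).
\]
\begin{enumerate}
\item[1.] We have $0<b'(t)\le t/4$. If $x$ is large and $b(T)=\log x+O(T)$, then $T=S(x)+O(\log\log x)$.
\item[2.] For $z\ge0$ we have $|G_i|\ll E_i$. For $1\le z\le3$, the function $G_i$ is decreasing and $G_i\gg\tau_i^{-4}e^{-\tau_i}$.
\item[3.] With the upper sign, $G_i\ge E_i/\tau_i$ for $z\ge0$. With the lower sign, $G_i<0$ for $-2\le z\le0$, and also for all $z$ that are large in terms of $i$.
\item[4.] For $i>i_0$ and $\xi\ge b_i$,
\[
\pm\Bigl(G_i(\xi)-G_{i-1}(\xi)-\frac{G_{i-1}(\xi-\log p_i)}{p_i}\Bigr)\ge\frac{E_{i-1}(\xi)}{2p_i\tau_i}.
\]
\end{enumerate}
\end{proposition}

We postpone the construction to Section III and prove the theorem now. The index $i_0$ is an absolute constant, which we may enlarge. In particular we assume that $\log p_i\le2\tau_{i-1}$ for $i>i_0$. Note that $E_i$ is decreasing, that $b_{i+1}-b_i\ll1$, and that
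\begin{equation}\label{shift}
E_i(\xi-h)\le\tau_i^{h/\tau_i}E_i(\xi)\qquad(h\ge0).
\end{equation}

\subsection*{The lower bound}
Take the lower sign. Let $\underline G_i(\xi)=\max(G_i(\xi),0)$ for $\xi\ge b_i$, and let $\underline G_i(\xi)=0$ otherwise. By Properties 2 and 3, this function has compact support and
\begin{equation}\label{mass}
\int\underline G_i(\xi)\,d\xi\ll\tau_ie^{-\tau_i}\ll\frac{\log p_i}{p_i}.
\end{equation}
Moreover, for $i>i_0$ and every real $\xi$,
\begin{equation}\label{sub}
\underline G_i(\xi)\le\underline G_{i-1}(\xi)+p_i^{-1}\underline G_{i-1}(\xi-\log p_i).
\end{equation}
Indeed, if the left side is positive then $\xi\ge b_i$. Both $\xi$ and $\xi-\log p_i$ then lie in $[b_{i-1}-2\tau_{i-1},\infty)$, where $G_{i-1}\le\underline G_{i-1}$ by Property 3. So \eqref{sub} follows from Property 4.

Let $I$ be the largest index with $b_I+2\tau_I\le\log x$, and put
\[
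T=\tau_I,\qquad\theta=T^{-6}e^{-T},\qquad J=[\log x-1,\log x].
\]
Then $T=S(x)+O(\log\log x)$ by Property 1, and $J\subseteq[b_I+T,b_I+3T]$. For $i_0\le i\le I$ define
\[
V_i(\xi)=\max_Q\Bigl(\sum_{q\in Q}\frac1q-\theta\chi(Q)\Bigr).
\]
Here $Q$ runs over all sets of divisors of $p_{i+1}\cdots p_I$ such that $\xi+\log q\in J$ for every $q\in Q$. Each $V_i$ is a non-negative step function, and $V_I=(1-\theta)\mathbf 1_J$.

Apply Lemma 3 with $p=p_i$ to sets $Q'$ and $Q''$ that attain $V_i(\xi)$ and $V_i(\xi+\log p_i)$. This gives
\[
V_{i-1}(\xi)\ge V_i(\xi)+p_i^{-1}V_i(\xi+\log p_i)-\theta .
\]
Multiply \eqref{sub} by $V_i(\xi)$, integrate, and use the last inequality to get
\[
\int\underline G_iV_i\le\int\underline G_{i-1}V_{i-1}+\theta\int\underline G_{i-1}.
\]
Summing over $i$ with the help of \eqref{mass}, we find that
\[
\int\underline G_{i_0}V_{i_0}\ge\int\underline G_IV_I-O(\theta T).
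\]
By Property 2, $\int\underline G_IV_I\gg T^{-4}e^{-T}=\theta T^2$. So the right side is positive for large $x$.

It follows that $V_{i_0}(\xi)>0$ for some $\xi$ in the support of $\underline G_{i_0}$, and such a $\xi$ satisfies $0\le\xi\ll1$. We therefore have a set $Q$ of square-free integers $q$ with $x\ll q\le x$ and $\sum_{q\in Q}1/q>\theta\chi(Q)$. Some admissible subset of $Q$ has reciprocal sum greater than $\theta$. Hence $f^*(x)\gg\theta x$, which is the lower bound in Theorem 1.

\subsection*{The upper bound}
Now take the upper sign, and put $B_i=b_i+3\tau_i$. Let $I$ be the largest index with $B_I\le\log(x/2)$, and put $T=\tau_I$. Again $T=S(x)+O(\log\log x)$.

Write $n_{[j]}$ for the largest divisor of $n$ composed of $p_1,\dots,p_j$. For $i_0\le k\le I$ and $h\ge0$, let $\mathcal N(k,h)$ be the set of positive integers $n$ composed of $p_{k+1},\dots,p_I$ such that
\begin{equation}\label{above}
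B_k+h+\log n_{[j]}\ge B_j
\end{equation}
for all $k\le j\le I$.

\begin{lemma}
Uniformly in $k$ and $h$,
\[
\sum_{n\in\mathcal N(k,h)}\frac1n\ll\tau_k^{4+h/\tau_k}e^{\tau_k-T}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma 4]
Put $\overline G_i(\xi)=G_i(\max(\xi,B_i))$. Then $0<\overline G_i\ll E_i$ everywhere. By Property 2, $\overline G_i(\xi)\le G_i(\xi)$ when $\xi\ge b_i+\tau_i$.

Let $i>i_0$ and $\xi\ge B_i$. Then $\overline G_{i-1}\le G_{i-1}$ at both $\xi$ and $\xi-\log p_i$. Also, by \eqref{shift},
\[
\sum_{r\ge2}p_i^{-r}\,\overline G_{i-1}(\xi-r\log p_i)\ll\sum_{r\ge2}\Bigl(\frac{\tau_i^2}{p_i}\Bigr)^rE_{i-1}(\xi)\ll\frac{\tau_i^4}{p_i^2}E_{i-1}(\xi).
\]
If $i_0$ is large enough, this is smaller than the right side of Property 4. Thus
\begin{equation}\label{super}
\overline G_i(\xi)\ge\sum_{r\ge0}p_i^{-r}\,\overline G_{i-1}(\xi-r\log p_i)\qquad(\xi\ge B_i).
\end{equation}

For $k\le i\le I$, let $F_i(\xi)$ be the sum of $1/n$ over those $n$ composed of $p_{k+1},\dots,p_i$ that satisfy \eqref{above} for $k\le j\le i$ and have $B_k+h+\log n\ge\xi$. For $i>k$ we have
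\[
F_i(\xi)=\sum_{r\ge0}p_i^{-r}F_{i-1}(\xi-r\log p_i)\quad(\xi\ge B_i),\qquad F_i(\xi)=F_i(B_i)\quad(\xi<B_i).
\]
The function $F_k$ is the indicator of $(-\infty,B_k+h]$. On that interval, Property 3 gives
\[
\overline G_k(\xi)\ge E_k(B_k+h)/\tau_k\ge1/\Lambda,\qquad\text{where }\Lambda=\tau_k^{4+h/\tau_k}e^{\tau_k}.
\]
So $F_k\le\Lambda\overline G_k$, and \eqref{super} gives $F_i\le\Lambda\overline G_i$ for every $i$ by induction. The sum in the lemma is $F_I(B_I)$, which is therefore $O(\Lambda e^{-T})$.
\end{proof}

Let $Q\subseteq(x/2,x]$ be admissible. We divide it into three parts.

First take the $q$ that have a prime factor greater than $p_I$. Apply Lemma 2 with $y=p_I$, and with $\mathcal M$ the set of all integers in $[2,x]$. It shows that their reciprocal sum is $O(T(\log x)^2e^{-T})$. Every remaining $q$ satisfies $\log q_{[I]}=\log q>B_I$.

Next take the remaining $q$ with $\log q_{[j]}\ge B_j$ for all $i_0\le j\le I$. If $d=q_{[i_0]}$, then $q/d\in\mathcal N(i_0,\log d)$. By Lemma 4, their reciprocal sum is
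\[
\ll e^{-T}\sum_dd^{-1+(\log\tau_{i_0})/\tau_{i_0}}\ll e^{-T},
\]
because $d$ is composed of the fixed primes $p_1,\dots,p_{i_0}$ and the exponent is at most $-1/2$.

For each other $q$ there is a largest $l\in[i_0,I)$ with $\log q_{[l]}<B_l$. Let $k\ge i_0$ be the least index with $\lfloor\tau_k\rfloor=\lfloor\tau_l\rfloor$. Only $O(T)$ values of $k$ can occur, and we fix one of them. Since $\tau_l<\tau_k+1$, Property 1 gives $B_l\le B_k+\tau_k$.

Put $m=q/q_{[k]}$. We have $m>1$, because $q_{[k]}\le q_{[l]}<q$. We claim that $m\in\mathcal N(k,\tau_k)$. For $k\le j\le l$, condition \eqref{above} holds because $B_j\le B_k+\tau_k$. For $j>l$ it holds because
\[
B_j\le\log q_{[j]}=\log q_{[k]}+\log m_{[j]}\le B_k+\tau_k+\log m_{[j]}.
\]
If a prime $p$ divides an element $m$ of $\mathcal N(k,\tau_k)$, then $m/p\in\mathcal N(k,\tau_k+\log p)$. So for $p>p_k$, Lemma 4 and \eqref{tau} give
\[
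\sum_{\substack{m\in\mathcal N(k,\tau_k)\\ p\mid m}}\frac1m\ll p^{-1+(\log\tau_k)/\tau_k}\,\tau_k^5e^{\tau_k-T}\ll\tau_k^6e^{-T}.
\]
Apply Lemma 2 with $y=p_k$ and sum over $k$. The third part of $Q$ then has reciprocal sum $O(T^8(\log x)e^{-T})$.

Altogether,
\[
|Q|\le x\sum_{q\in Q}\frac1q\le xe^{-S(x)}(\log x)^{O(1)}.
\]
By \eqref{dS}, $xe^{-S(x)}$ is increasing for large $x$. We apply the last bound to each of the $O(\log x)$ intervals $(x/2^{j+1},x/2^j]$ that meet $(\sqrt x,x]$, and count the moduli up to $\sqrt x$ trivially. This gives the upper bound in Theorem 1. \qed

\section{Proof of Proposition 1}

Put $A(u)=\Ai(u-\rho)$. We use the following standard facts [11, Chapter 9].
\begin{itemize}
\item $A''=(u-\rho)A$. Also $A(0)=0$, $A<0$ on $[-1,0)$, and $A>0$ on $(0,\infty)$.
\item There is a $u_0>0$ such that $A'>0$ on $[0,u_0)$ and $A'<0$ on $(u_0,\infty)$.
\item As $u\to\infty$, $A'(u)/A(u)\sim-\sqrt u$, and $A$ and its derivatives are $O(e^{-3u})$.
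\end{itemize}
The function
\[
H(u)=A(u)-(u-u_0)A'(u)
\]
is therefore positive on $[0,\infty)$, and $H(u)\sim u^{3/2}A(u)$ as $u\to\infty$. It follows that, for $u\ge0$ and $|v-u|\le(1+u)^{-1/2}$,
\begin{equation}\label{H}
(1+|v|)\bigl(|A(v)|+|A'(v)|\bigr)+|A''(v)|+|A'''(v)|\ll H(u).
\end{equation}

Let $\kappa\ge1$ be a constant to be chosen. Until it is chosen, implied constants do not depend on it. For $w\ge1$ define
\begin{equation}\label{param}
\alpha=\bigl(2(w-1+1/w)e^{-w}\bigr)^{1/3},\qquad t=e^w\Bigl(w-1+\frac\rho2\alpha^2\mp3\kappa\alpha^3\Bigr).
\end{equation}
When $w$ is large in terms of $\kappa$, we have $dt/dw=e^w(w+O(\alpha^2))$. So we may regard $w$ and $\alpha$ as functions of $t\ge t_0$, where $t_0$ is large in terms of $\kappa$. Writing $w'$ and $\alpha'$ for their derivatives in $t$, we have $t\sim we^w$ and $tw'=1-1/w+O(\alpha^2)$. Hence
\begin{equation}\label{facts}
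w-tw'=\tfrac12e^w\alpha^3+O(\alpha^2),\qquad t\alpha'\ll\alpha,\qquad t^{-1}\le e^{-w}\le\alpha^3 .
\end{equation}
Now define
\begin{gather*}
b(t)=\int_{t_0}^te^{w(s)}\,ds,\qquad z=\frac{\xi-b(t)}t,\qquad u=\alpha z,\\
\phi(t,u)=A(u)\pm\kappa\alpha(u-u_0)^2A(u)\pm\alpha^2e^{-u},\\
G(t,\xi)=e^{-t-wz}\phi(t,u),\qquad E(t,\xi)=e^{-t-(w+\alpha)z}.
\end{gather*}
We take $G_i(\xi)=G(\tau_i,\xi)$, and we let $\beta_i$ be the value of $w+\alpha$ at $t=\tau_i$. Then $1\le\beta_i\le\log\tau_i$ for large $i$, and $E_i(\xi)=E(\tau_i,\xi)$.

\begin{lemma}
If $\kappa$ is a large enough absolute constant and $t_0$ is large enough, then for $t\ge t_0$ and $z\ge0$,
\[
\pm\bigl(t\,\partial_tG(t,\xi)-G(t,\xi-t)\bigr)\ge t^{-1}(1+z)E(t,\xi).
\]
\end{lemma}

\begin{proof}[Proof of Lemma 5]
For fixed $\xi$,
\begin{equation}\label{dz}
t\,\partial_tz=-e^w-z,\qquad t\,\partial_tu=-\alpha e^w+(t\alpha'/\alpha-1)u .
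\end{equation}
Consequently $t\,\partial_tG(t,\xi)-G(t,\xi-t)=e^{w-t-wz}\mathcal D\phi$, where $\mathcal D$ is the linear operator
\begin{align*}
\mathcal D\psi={}&\bigl(w-te^{-w}+(w-tw')e^{-w}z\bigr)\psi-\alpha\psi_u-\psi(t,u-\alpha)\\
&+e^{-w}\bigl((t\alpha'/\alpha-1)u\psi_u+t\psi_t\bigr).
\end{align*}
By \eqref{param} and \eqref{facts}, the coefficient of $\psi$ in the first term is
\[
1+\tfrac12\alpha^2(u-\rho)\pm3\kappa\alpha^3+O(\alpha^4u).
\]
Expanding $\psi(t,u-\alpha)$ by Taylor's theorem, we obtain
\begin{equation}\label{D}
\mathcal D\psi=\frac{\alpha^2}2\bigl((u-\rho)\psi-\psi_{uu}\bigr)\pm3\kappa\alpha^3\psi+O(\alpha^3R),
\end{equation}
where
\[
R=u|\psi|+u|\psi_u|+t|\psi_t|+\max_{u-\alpha\le v\le u}|\psi_{uuu}(t,v)|.
\]
We apply this to each of the three terms of $\phi$.

For $0\le u\le\alpha^{-1/3}$, the Airy equation and \eqref{H} give
\begin{align*}
\mathcal DA&=\pm3\kappa\alpha^3A+O(\alpha^3H),\\
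\mathcal D\bigl(\alpha(u-u_0)^2A\bigr)&=\alpha^3\bigl(-A-2(u-u_0)A'\bigr)+O\bigl(\kappa\alpha^4(1+u)^2H\bigr).
\end{align*}
So in this range the first two terms of $\phi$ contribute
\[
\alpha^3H\bigl(2\kappa+O(1)+O(\kappa^2\alpha^{1/3})\bigr)
\]
to $\pm\mathcal D\phi$. We now fix $\kappa$, and then take $t_0$ large, so that this is at least $\alpha^3H$. For $u>\alpha^{-1/3}$ the same two terms contribute $O(e^{-2u})$, which is $o(\alpha^4e^{-u})$ as $t\to\infty$.

For every $u\ge0$, the third term of $\phi$ contributes
\[
\mathcal D(\alpha^2e^{-u})=\alpha^4e^{-u}\Bigl(\frac{u-\rho-1}2+O\bigl(\alpha(1+u)\bigr)\Bigr)
\]
to $\pm\mathcal D\phi$. For $u\ge5$ this is at least $\frac1{10}\alpha^4(1+u)e^{-u}$. For $0\le u\le5$ it is $O(\alpha^4)$, while $\alpha^3H\gg\alpha^3$.

In every range we conclude that
\[
\pm\mathcal D\phi\ge\alpha^5(1+u)e^{-u}\ge\alpha^6(1+z)e^{-u}.
\]
Since $e^w\alpha^6\ge e^{-w}\ge t^{-1}$, the lemma follows.
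\end{proof}

It remains to check the four properties, taking $i_0$ large.

\subsection*{Property 1}
We have $b'(t)=e^w\sim t/w$, which gives the first assertion. For the second, regard $t$ and $b$ as functions of $w$, and put
\[
\gamma(w)=\frac\rho2\alpha^2e^w=2^{-1/3}\rho\,(w-1+1/w)^{2/3}e^{w/3}.
\]
Then $t(w)=(w-1)e^w+\gamma(w)+O(w)$. Integration by parts gives
\begin{equation}\label{b}
b(w)=\frac{(2w-1)e^{2w}}4+e^w\gamma(w)-\int_1^we^v\gamma(v)\,dv+O(we^w).
\end{equation}
Let $w$ be the parameter corresponding to $T$, so that $b(w)=\log x+O(we^w)$. Comparing \eqref{b} with the definition of $\lambda$ shows that $w-\lambda\ll\alpha^2/w$.

The function $t(v)-e^{-\lambda}b(v)$ has derivative $(1-e^{v-\lambda})\,dt/dv$. Between $\lambda$ and $w$ it therefore changes by $O(\lambda e^\lambda(w-\lambda)^2)=O(1)$. Using \eqref{b} at $\lambda$, we get
\begin{align*}
T&=t(\lambda)+e^{-\lambda}\bigl(\log x-b(\lambda)\bigr)+O(\lambda)\\
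&=(\lambda-1)e^\lambda+e^{-\lambda}\int_1^\lambda e^v\gamma(v)\,dv+O(\lambda)=S(x)+O(\log\log x).
\end{align*}

\subsection*{Properties 2 and 3}
For $u\ge-1$, each of $\phi$, $\phi_u$ and $t\phi_t$ is $O(e^{-u})$. In particular $|G|\ll E$ for $z\ge0$.

For $1\le z\le3$ we have $\phi=\alpha A'(0)z+O(\alpha^2)\asymp\alpha$ and $\partial_z\phi\ll\alpha$. Since $w$ is large, $e^{-wz}\phi$ is decreasing there. Also $G\gg\alpha e^{-t-3w}\ge t^{-4}e^{-t}$ in this range.

With the upper sign, $\phi\ge\alpha^2e^{-u}\ge e^{-u}/t$ for $u\ge0$. With the lower sign,
\[
\phi=\bigl(1-\kappa\alpha(u-u_0)^2\bigr)A(u)-\alpha^2e^{-u},
\]
which is negative for $-2\alpha\le u\le0$ and for $u>u_0+(\kappa\alpha)^{-1/2}$.

\subsection*{Property 4}
From \eqref{dz} and the bounds on $\phi$ just noted,
\begin{equation}\label{grad}
|\partial_tG|+|\partial_\xi G|\ll(1+|z|)E\qquad(z\ge-2).
\end{equation}
For fixed $\xi$, the function $E(t,\xi)$ increases with $t$ as long as $z\ge0$, because
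\[
t\,\partial_t\log E=(w+\alpha)e^w-t+(w+\alpha-tw'-t\alpha')z>0.
\]

Let $\xi\ge b_i$ and $\tau_{i-1}\le t\le\tau_i$, so that $z=z(t,\xi)\ge0$. By \eqref{tau}, the segment joining $(t,\xi-t)$ to $(\tau_{i-1},\xi-\log p_i)$ has length $O(t^{-10})$. Each of its points $(s,\eta)$ satisfies $s\le t$ and $\xi-2s\le\eta\le\xi$. Hence
\[
-2\le z(s,\eta)\ll1+z,\qquad E(s,\eta)\le s^2E(s,\xi)\le t^2E(t,\xi).
\]
It follows from \eqref{grad} that
\[
G(t,\xi-t)-G_{i-1}(\xi-\log p_i)\ll t^{-8}(1+z)E(t,\xi).
\]
Together with Lemma 5, this gives
\[
\pm\bigl(t\,\partial_tG(t,\xi)-G_{i-1}(\xi-\log p_i)\bigr)\ge\frac{E(t,\xi)}{2t}\ge\frac{E_{i-1}(\xi)}{2\tau_i}.
\]
Integrating against $dt/t$ over $[\tau_{i-1},\tau_i]$ and using \eqref{tau} gives Property 4. This completes the proof of Proposition 1, and with it the proof of Theorem 1. \qed

\begin{thebibliography}{11}

\bibitem{1} T. F. Bloom, \emph{Erd\H{o}s Problems}, Problems 202 and 1190, www.erdosproblems.com.

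\bibitem{2} R. de la Bret\`eche, K. Ford and J. Vandehey, \emph{On non-intersecting arithmetic progressions}, Acta Arith. 157 (2013), 381--392.

\bibitem{3} \'E. Brunet and B. Derrida, \emph{Shift in the velocity of a front due to a cutoff}, Phys. Rev. E 56 (1997), 2597--2604.

\bibitem{4} Y.-G. Chen, \emph{On disjoint arithmetic progressions}, Acta Arith. 118 (2005), 143--148.

\bibitem{5} E. S. Croot III, \emph{On non-intersecting arithmetic progressions}, Acta Arith. 110 (2003), 233--238; arXiv:math/0208236.

\bibitem{6} A. Elvey Price, W. Fang and M. Wallner, \emph{Compacted binary trees admit a stretched exponential}, J. Combin. Theory Ser. A 177 (2021), 105306; arXiv:1908.11181.

\bibitem{7} P. Erd\H{o}s and E. Szemer\'edi, \emph{On a problem of P. Erd\H{o}s and S. Stein}, Acta Arith. 15 (1968), 85--90.

\bibitem{8} J. Fornal and Y.-C. Sun, \emph{On the problem of large gcd for disjoint residue classes}, arXiv:2607.24655.

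\bibitem{9} H. Halberstam and K. F. Roth, \emph{Sequences}, Oxford University Press, 1966.

\bibitem{10} B. S. Ho, preprint on Erd\H{o}s Problem 202, 2026.

\bibitem{11} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\end{thebibliography}

\end{document}
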